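\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{propn}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Scalar-Flat K\"ahler Surfaces via Hardy's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a compact K\"ahler surface of non-negative total scalar curvature which carries no Ricci-flat K\"ahler metric. Kim, LeBrun and Pontecorvo proved that every blow-up of $M$ can be blown up further so as to carry a scalar-flat K\"ahler metric. We give a short, self-contained proof. The gluing estimate on which it rests is deduced from Hardy's inequality in $\C^2$ and Hartogs' theorem.
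\end{abstract}

\section{Introduction}

Calabi's problem asks which compact complex manifolds carry K\"ahler metrics of constant scalar curvature. This article concerns complex surfaces and the constant zero. When $c_1^{\R}=0$, the answer is given by Yau's theorem \cite{Y2}. Otherwise, a surface with such a metric must be ruled \cite{Y1}.

LeBrun \cite{L2} found explicit solutions on certain blown-up ruled surfaces of genus at least $2$. By deforming them, LeBrun and Singer \cite{LS} obtained solutions on blow-ups of arbitrary ruled surfaces of those genera, and they conjectured that the genus is irrelevant. Kim, LeBrun and Pontecorvo \cite{KLP} confirmed this by smoothing singular twistor spaces. In their results, which follow, a \emph{blow-up} is the outcome of one or more successive point blow-ups, and surfaces are connected.

\begin{main}\label{A}
Let $M$ be a compact complex surface with a K\"ahler metric of non-negative total scalar curvature. Then exactly one of the following is true:
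\begin{itemize}
\item $M$ carries a Ricci-flat K\"ahler metric;
\item every blow-up of $M$ has a blow-up $\tilde M$ which carries a scalar-flat K\"ahler metric.
\end{itemize}
In the second case, all blow-ups of any such $\tilde M$ carry scalar-flat K\"ahler metrics as well.
\end{main}

\begin{main}\label{B}
Let $M$ be a compact complex surface with a K\"ahler metric of positive total scalar curvature. Then every blow-up of $M$ has a blow-up $\tilde M$ such that $\tilde M$ and all its blow-ups carry K\"ahler metrics of constant positive scalar curvature.
\end{main}

The shortest route to these theorems that we know of in the literature starts from the locally symmetric orbifolds of Rollin and Singer \cite{RS}. One resolves and blows them up by the gluing theorem of Arezzo and Pacard \cite{AP}, in the simplified presentation of Sz\'ekelyhidi \cite{Sz1}, \cite[Chapter 8]{Sz2}. Nearly all the work lies in that theorem. It needs the indicial roots and the weighted Fredholm theory of a fourth-order operator on non-compact spaces, and complex dimension two is the exceptional case of that theory. It also yields only constant scalar curvature, so that one must glue in families and use an intermediate value argument to reach zero. There is a variational alternative to gluing \cite{BJT}, but it rests on the much deeper existence theory initiated by Chen and Cheng.

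We keep the outline of that route, and prove everything that is needed about gluing from scratch. The main simplification is to estimate the gradient vector field of a K\"ahler potential rather than the potential. The relevant operator is then $\db$, which has order one and does not depend on the metric, and the neck is controlled by Hardy's inequality (Lemma \ref{key}). No indicial roots appear, and no equation is solved on a non-compact space. Secondly, we let the potential itself determine a change of K\"ahler class, in such a way that the linear operator to be inverted is positive definite. One contraction then solves the equation $s=0$ directly. Finally, the last clause of Theorem \ref{A} requires a vanishing theorem if $\tilde M$ is allowed to have holomorphic vector fields. In \cite{KLP} this comes from a long computation of Futaki invariants; the appendix obtains it from a pointwise identity.

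Several ingredients are borrowed. The idea of resolving double points, and the birational argument of \S\ref{mainsec}, come from \cite{KLP}. Our orbifold is an elementary special case of those in \cite{RS}. Varying the K\"ahler class to remove a cokernel goes back to LeBrun and Simanca \cite{LSim}. The approximate metric with its logarithmic correction, the use of a finite-rank modification, and the use of rescaled limits and Hartogs' theorem to exclude a kernel all follow \cite{AP,Sz1,Sz2}. Measuring errors in a conformal metric with cylindrical necks is taken from Donaldson \cite{D}. Hardy's inequality has been combined with $\db$, for a different purpose, in \cite{Ch}.

\section{The Blow-Up Theorem}\label{setup}

Here we state the gluing result and build the approximate solutions used to prove it.

For a K\"ahler form $\omega=ig_{j\bar l}\,dz^j\wedge d\bar z^l$, let $\Lambda$ be the trace on $(1,1)$-forms, and put $\Delta=\Lambda\ddb$, $\rho=-\ddb\log\det g$ and $s=\Lambda\rho$. Thus $s$ is half the Riemannian scalar curvature. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, with volume form $\omega^2/2$. The derivative of $s$ in the direction of a closed real $(1,1)$-form $\beta$ is
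\begin{equation}\label{var}
s'(\beta)=-\Delta\Lambda\beta-\langle\rho,\beta\rangle .
\end{equation}
For a real function $\phi$, let $\xi_\phi=g^{j\bar l}\phi_{\bar l}\,\partial_j$, and define the real self-adjoint operator $L$ by $(L\phi,\psi)=\re(\db\xi_\phi,\db\xi_\psi)$. Lichnerowicz's identity \cite[\S4.1]{Sz2} reads
\begin{equation}\label{lich}
s'(\ddb\phi)=-L\phi+\re\xi_\phi(s).
\end{equation}
In particular, $L$ is elliptic with leading term $\Delta^2$.

Call a compact scalar-flat K\"ahler surface or orbifold \emph{unobstructed} if the only smooth real function $f$ with $(f,s'(\beta))=0$ for all such $\beta$ is $f=0$. Taking $\beta=\ddb f$ shows that $\xi_f$ is holomorphic for any $f$ with this property. Since also $s'(\rho)=-|\rho|^2$, we have a simple criterion:
\begin{equation}\label{crit}
\begin{gathered}
\text{if $\rho\not\equiv0$ and there is no non-zero holomorphic vector field,}\\
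\text{then the metric is unobstructed.}
\end{gathered}
\end{equation}

\begin{thm}[Blow-Up Theorem]\label{glue}
Let $(X,\omega)$ be an unobstructed compact scalar-flat K\"ahler orbifold of complex dimension $2$, and let $k=1$ or $2$. Let $P\subset X$ be a finite set of points modelled on $\C^2/\Z_k$, with $\Z_k$ acting by scalars, such that $X^*=X\setminus P$ is smooth. Then the surface $\hat X$ obtained by blowing up each point of $P$ to a rational curve of self-intersection $-k$ carries a scalar-flat K\"ahler metric.
\end{thm}

Statements of this kind are known \cite{KP,KLP,RS,AP}; none of them will be used.

After multiplying $\omega$ by a large constant, choose disjoint uniformizing charts $|z|<2$ about the points of $P$ in which
$$\omega=\ddb(r^2+a),\qquad r=|z|,\qquad a=O(r^4).$$
These are K\"ahler normal coordinates; when $k=2$, an invariant potential has no cubic terms to remove. Throughout, $u=O(r^m)$ means that $|\partial^j u|\le C_jr^{m-j}$ for \emph{all} $j\geq 0$. Extend $r$ from the closed unit balls to a smooth function on $X^*$ which exceeds $1$ outside them. Fix a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

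\paragraph{A positive operator.}
The real functions $f$ on $X$ with $\xi_f$ holomorphic form a finite-dimensional space $\mathcal K$. Since $X$ is unobstructed, there are closed real $(1,1)$-forms $\beta_1,\dots,\beta_n$ such that no non-zero element of $\mathcal K$ is orthogonal to all the $s'(\beta_j)$. By (\ref{lich}), this property survives the addition of $\ddb$-exact forms to the $\beta_j$. We may therefore assume that they vanish for $r\le1$, and regard them as forms on $\hat X$ too. Given any K\"ahler metric on $X$ or $\hat X$, use it to define
$$e_j=s'(\beta_j),\qquad D\phi=\ddb\phi-\sum_j(\phi,e_j)\beta_j,\qquad A\phi=L\phi+\sum_j(\phi,e_j)e_j .$$
Then
\begin{equation}\label{Aeq}
s'(D\phi)=-A\phi+\re\xi_\phi(s),\qquad (A\phi,\phi)=\|\db\xi_\phi\|^2+\sum_j(\phi,e_j)^2 .
\end{equation}
On a compact manifold, $A$ has index zero between the usual Sobolev or H\"older spaces, being a finite-rank perturbation of $L$. For $(X,\omega)$ it is injective by the choice of the $\beta_j$, and so it is invertible when $X$ is smooth.

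\begin{lem}\label{green}
On $(X^*,\omega)$ there is a closed real $(1,1)$-form $\gamma$ with $s'(\gamma)=0$ such that, for $r\le1$,
$$\gamma=\ddb\bigl((2-k)\log r^2+b\bigr),\qquad b=O(r).$$
\end{lem}

\begin{proof}
If $k=2$, take $\gamma=0$. If $k=1$, then $X$ is smooth. On $X^*$ put $\gamma_0=\ddb\bigl((1-\chi(2r))\log r^2\bigr)$ and $f=s'(\gamma_0)$. The metric is Euclidean up to $O(r^2)$, and $\log r^2$ is biharmonic on $\C^2\setminus0$, so (\ref{var}) gives $f=O(r^{-2})$. Hence $f\in L^{3/2}(X)$, and $u=A^{-1}f$ lies in $W^{4,3/2}\subset C^1$ and is smooth on $X^*$. By (\ref{Aeq}), $\gamma=\gamma_0+Du$ satisfies $s'(\gamma)=0$. Near $p\in P$ we have $|u-u(p)|\le Cr$ and $Lu=O(r^{-2})$. Interior Schauder estimates on balls of radius $r/2$, rescaled to unit size, now give $u-u(p)=O(r)$.
\end{proof}

\paragraph{The models.}
Let $Y=\mathcal O(-k)$ be the blow-up of $\C^2/\Z_k$ at the origin. With $t=\log r^2$, put
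$$\eta=\ddb\Phi(t),\qquad \Phi'(t)=x(t)=(1+r^{2k})^{1/k}.$$
This is the Burns metric for $k=1$ and the Eguchi--Hanson metric for $k=2$; see \cite{L1}. Its properties are quickly checked. We have $\Phi=t+H(r^{2k})$, with $H$ smooth on $[0,\infty)$ and $H'(0)>0$. In the coordinates $(v,w)=(z_2/z_1,z_1^k)$ on $Y$, we have $r^{2k}=|w|^2(1+|v|^2)^k$ and $\ddb t=\ddb\log(1+|v|^2)$. So $\eta$ extends smoothly and positively across the exceptional curve. Elsewhere its eigenvalues are $x/r^2$ and $x'/r^2$, and $\Delta u=(xu')'/(xx')$ for functions $u(t)$. If $k=2$ then $\det g=1$, and if $k=1$ then $(\log\det g)'=-1/x$. In both cases $s(\eta)=0$.

Let $\eta_\ep$ be the pull-back of $\ep^2\eta$ by $z\mapsto z/\ep$. Expanding $x$ at infinity gives, for $r\ge\ep$,
$$\eta_\ep=\ddb\bigl(r^2+(2-k)\ep^2\log r^2+c_\ep\bigr),\qquad c_\ep=\ep^4O(r^{-2}).$$
From now on $\ep$ is small, and all constants are independent of it.

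\paragraph{The approximate solution.}
Let $\delta=\ep^{2/3}$, so that
$$\delta^4=\ep^2\delta=\ep^4\delta^{-2}=\ep^{8/3}.$$
Define a closed form on $\hat X$ by
\begin{equation}\label{approx}
\omega_\ep=\begin{cases}
\eta_\ep+\ddb\bigl[\chi(r/\delta)\,(a+\ep^2b-c_\ep)\bigr], & r\le1,\\
\omega+\ep^2\gamma, & r\ge2\delta .
\end{cases}
\end{equation}
The two expressions agree on the overlap. The bracket vanishes for $r\le\delta$ and is $\ep^{8/3}O(1)$ for $\delta\le r\le2\delta$, while $\ep^2\gamma=\ep^2O(r^{-2})$ is small for $r\ge2\delta$. Hence $\omega_\ep$ is a K\"ahler form. On the \emph{necks} $\ep\le r\le1$, its coefficient matrix and the inverse matrix are $O(1)$.

Put $\lambda=(\ep^4+r^4)^{1/4}$ and $\ell=|\log\ep|$. Every $q\in\hat X$ is the centre of a holomorphic chart, defined on the unit ball, in which $\lambda(q)^{-2}\omega_\ep$, $\lambda/\lambda(q)$ and their inverses are bounded in every $C^j$, uniformly in $q$ and $\ep$. Indeed, if $2\ep\le r(q)\le\frac12$, we rescale the ball $|z-z(q)|<r(q)/2$. The rest of $\hat X$ consists of
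$$B=\{r\le2\ep\}\qquad\text{and}\qquad K=\{r\ge\tfrac12\}.$$
Each component of $B$ is a rescaled copy of a fixed compact part of $(Y,\eta)$, and $\omega_\ep\to\omega$ smoothly near $K$.

If $g_\ep$ is the metric of $\omega_\ep$, it follows that $h=\lambda^{-2}g_\ep$ has uniformly bounded geometry. Its diameter and volume are at most $C\ell$, because on the necks it is comparable to the cylindrical metric $|dz|^2/r^2$. We write $|\cdot|_j$ for the ordinary $C^{j,1/2}$ norm of $h$. Up to uniform constants, this is the supremum of the $C^{j,1/2}$ norms in the above charts.

\section{Proof of the Blow-Up Theorem}\label{proofsec}

In this section, operators and $L^2$ norms on $\hat X$ are those of $\omega_\ep$. We first measure the error.

\begin{lem}\label{error}
$|\lambda^4s(\omega_\ep)|_1\le C\ep^{8/3}$.
\end{lem}

\begin{proof}
Scalar curvature is a smooth function of the $2$-jet of the metric, and for any K\"ahler form $\omega'$,
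\begin{equation}\label{scale}
\lambda(q)^4s(\omega')=\lambda(q)^2\,s\bigl(\lambda(q)^{-2}\omega'\bigr).
\end{equation}
We apply Taylor's theorem to the right-hand side in the chart at $q$. For $r\le\delta$ there is no error. For $\delta\le r\le2\delta$, the scalar-flat form $\lambda(q)^{-2}\eta_\ep$ is perturbed by at most $C\ep^{8/3}\lambda(q)^{-2}$, so the error is at most $C\ep^{8/3}$. For $r\ge2\delta$, the scalar-flat form $\lambda(q)^{-2}\omega$ is perturbed by at most $C\ep^2\lambda(q)^{-2}$, and the linear term vanishes by Lemma \ref{green}. So the error is at most $C\ep^4\lambda(q)^{-2}\le C\ep^{8/3}$. The same bounds hold for derivatives in the chart.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{key}
For small $\ep$, every real function $\phi\in C^4(\hat X)$ satisfies
$$\|\xi_\phi/\lambda\|^2+\|\phi\|^2_{L^2(K)}\le C\,(A\phi,\phi).$$
\end{lem}

\begin{proof}
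For a compactly supported complex function $u$ on Euclidean $\C^2$, Hardy's inequality and an integration by parts give
\begin{equation}\label{hardy}
\int\frac{|u|^2}{r^2}\le\int|\nabla u|^2=4\sum_j\int\Bigl|\frac{\partial u}{\partial\bar z_j}\Bigr|^2 .
\end{equation}
Let $\xi$ be a $(1,0)$ vector field on $\hat X$. The cut-off $\theta=\chi(r/\ep)(1-\chi(2r))$ is supported in the necks, equals $1$ outside $B\cup K$, and satisfies $|d\theta|\le C/\lambda$. On the necks, $\omega_\ep$ is comparable to the Euclidean metric and $\lambda$ to $r$. Applying (\ref{hardy}) to the components of $\theta\xi$ therefore yields
\begin{equation}\label{neck}
\|\xi/\lambda\|\le C\bigl(\|\db\xi\|+\|\xi/\lambda\|_{L^2(B)}+\|\xi\|_{L^2(K)}\bigr).
\end{equation}

If the lemma is false, there are $\ep_m\to0$ and functions $\phi_m$ for which its left-hand side equals $1$, while $(A\phi_m,\phi_m)\to0$. Write $\xi_m=\xi_{\phi_m}$. By (\ref{Aeq}), $\|\db\xi_m\|\to0$ and $(\phi_m,e_j)\to0$. We pass to subsequences freely, and use the following fact twice. If a sequence of vector fields is bounded in $L^2_{loc}$ and its $\db$ tends to zero in $L^2_{loc}$, then it is bounded in $W^{1,2}_{loc}$, by the equality in (\ref{hardy}). By Rellich's theorem, it then subconverges in $L^2_{loc}$ to a holomorphic field.

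Near a point of $P$, transport $\ep_m^2\xi_m$ from $\{r\le\ep_m^{2/3}\}$ to $(Y,\eta)$ by $z\mapsto z/\ep_m$. This preserves both $\|\db\xi\|$ and $\|\xi/\lambda\|$, if on $Y$ we take $\lambda=(1+r^4)^{1/4}$, and the domains exhaust $Y$. The limit is a holomorphic field $\zeta$ on $Y$ with $\int_{r\ge1}|\zeta|^2/r^2<\infty$. By Hartogs' theorem, its components on $\C^2\setminus0$ extend to entire functions. The mean square of an entire function over the sphere of radius $r$ is non-decreasing in $r$, so $\zeta=0$. Hence $\|\xi_m/\lambda\|_{L^2(B)}\to0$.

On compact subsets of $X^*$, the metrics converge smoothly to $\omega$, and the $\phi_m$ are bounded in $W^{1,2}$ by Poincar\'e's inequality. So $\phi_m\to\phi$ and $\xi_m\to\xi_\phi$ in $L^2_{loc}(X^*)$, with $\xi_\phi$ holomorphic. By Hartogs' theorem, $\xi_\phi$ extends smoothly across $P$ in the uniformizing charts, and hence so do $d\phi$ and $\phi$. Thus $\phi\in\mathcal K$. The $e_j$ are supported in $K$ and converge uniformly to those of $\omega$, to which $\phi$ is therefore orthogonal. So $\phi=0$, and both $\phi_m$ and $\xi_m$ tend to zero in $L^2(K)$.

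Now (\ref{neck}) gives $\|\xi_m/\lambda\|\to0$, contradicting the normalization.
\end{proof}

\begin{lem}\label{inverse}
For small $\ep$, the operator $\lambda^4A:C^{4,1/2}(\hat X)\to C^{0,1/2}(\hat X)$ is invertible, and $|\phi|_4\le C\ell^3\,|\lambda^4A\phi|_0$.
\end{lem}

\begin{proof}
As the index is zero, only the estimate needs proof. Put $f=\lambda^4A\phi$ and $Q=(A\phi,\phi)^{1/2}$. Since $|(\phi,e_j)|\le Q$, we have $|\lambda^4L\phi|_0\le |f|_0+CQ$. Up to a fixed factor, $\|\xi_\phi/\lambda\|$ is the $L^2$ norm of $d\phi$ with respect to $h$, which is thus at most $CQ$ by Lemma \ref{key}.

In each of our charts, $\lambda^4L$ is uniformly elliptic, with coefficients bounded in every $C^j$. Apply the interior Schauder estimate and Poincar\'e's inequality to $\phi$ minus its mean over the chart. This gives $|d\phi|_3\le C(|f|_0+Q)$. By Lemma \ref{key} again, $|\phi|\le CQ$ at some point of $K$. The bounds on the diameter and the volume of $h$ now give, respectively,
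$$|\phi|_4\le C\ell\,(|f|_0+Q),\qquad Q^2=\int\phi f\,d\mu_h\le C\ell\,|\phi|_4|f|_0 .$$
Hence $|\phi|_4\le C\ell|f|_0+C(\ell^3|f|_0|\phi|_4)^{1/2}$, and the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{glue}]
Let $U$ be the ball $|\phi|_4\le\ep^{5/2}$. In the chart at $q$, the form $\lambda(q)^{-2}D\phi$ has $C^{2,1/2}$ norm at most $C\lambda(q)^{-2}|\phi|_4$. Since $\lambda\ge\ep$, the form $\omega_\ep+D\phi$ is K\"ahler for $\phi\in U$. By (\ref{scale}), the second derivative of the map
$$S:U\to C^{0,1/2},\qquad S(\phi)=\lambda^4s(\omega_\ep+D\phi),$$
has norm at most $C\sup\lambda^{-2}\le C\ep^{-2}$. By (\ref{Aeq}), $dS_0+\lambda^4A$ is the operator $\psi\mapsto\lambda^4\re\xi_\psi(s(\omega_\ep))$, whose norm is at most $C\ep^{-2}\ep^{8/3}$ by Lemma \ref{error}. So $dS_\phi+\lambda^4A$ has norm at most $C\ep^{1/2}$ for all $\phi\in U$.

Now put $T(\phi)=\phi+(\lambda^4A)^{-1}S(\phi)$. For small $\ep$, Lemmas \ref{error} and \ref{inverse} give
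$$\|dT\|\le C\ell^3\ep^{1/2}\le\tfrac12\quad\text{on }U,\qquad |T(0)|_4\le C\ell^3\ep^{8/3}\le\tfrac12\ep^{5/2}.$$
Thus $T$ is a contraction of $U$ into itself. Its fixed point satisfies $s(\omega_\ep+D\phi)=0$, and is smooth by elliptic regularity.
\end{proof}

Criterion (\ref{crit}) covers every surface that we shall construct. To obtain the last clause of Theorem \ref{A} for arbitrary $\tilde M$, we also need the following counterpart of the vanishing theorem of \cite{KLP}. It is proved in \S\ref{app}.

\begin{thm}\label{vanish}
Every non-minimal compact scalar-flat K\"ahler surface is unobstructed.
\end{thm}

\section{The Main Theorems}\label{mainsec}

Call a smooth projective surface \emph{ruled} if it is birational to $\Sigma\times\CP_1$ for some compact Riemann surface $\Sigma$. We use the following classical facts \cite{BPV}.
\begin{itemize}
\item A compact K\"ahler surface whose plurigenera all vanish is ruled.
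\item A projective surface fibred over $\Sigma$ with general fibre $\CP_1$ is birational to $\Sigma\times\CP_1$.
\item Two birational smooth projective surfaces have a common blow-up.
\item A ruled surface other than $\CP_2$ is a $\CP_1$-bundle over a curve, or a blow-up of one.
\end{itemize}
The first fact implies Yau's observation \cite{Y1} that
\begin{equation}\label{yau}
\begin{gathered}
\text{a compact K\"ahler surface with}\\
\text{$c_1\cdot[\omega]\ge0$ and $c_1^{\R}\ne0$ is ruled.}
\end{gathered}
\end{equation}
Indeed, an effective $m$-canonical divisor would have area $-m\,c_1\cdot[\omega]\le0$. It would thus be empty, forcing $c_1^\R=0$. Recall that the total scalar curvature is a positive multiple of $c_1\cdot[\omega]$.

We begin with one example in each birational class.

\begin{propn}\label{seed}
For every compact Riemann surface $\Sigma$, there is a smooth projective surface $N$, birational to $\Sigma\times\CP_1$, such that $N$ and all its blow-ups carry unobstructed scalar-flat K\"ahler metrics.
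\end{propn}

\begin{proof}
The rotations $\tau_1(w)=-w$, $\tau_2(w)=1/w$ and $\tau_3(w)=-1/w$ of $\CP_1$ are the non-trivial elements of a group $G\cong\Z_2\times\Z_2$. The elements $\tau_1,\tau_1,\tau_1,\tau_2,\tau_3$ generate $G$ and have product $1$. They are therefore the local monodromies of a connected $G$-cover $\Sigma'\to\Sigma$ branched at five points. If $\Sigma$ has genus $\mathbf g$, then $\Sigma'$ has Euler number $4(2-2\mathbf g)-10<0$, so it has a $G$-invariant conformal metric of curvature $-1$. The product of this with the unit sphere is scalar-flat and K\"ahler, but not Ricci-flat, and it descends to
$$X=(\Sigma'\times\CP_1)/G .$$
Each $\tau_j$ acts non-trivially on both factors, and no two of them have a common fixed point. So the singularities of $X$ are finitely many points of type $\C^2/\{\pm1\}$.

The holomorphic vector fields on $\Sigma'\times\CP_1$ are $(a_0+a_1w+a_2w^2)\partial_w$, with constant $a_j$. Invariance under $\tau_1$ forces $a_0=a_2=0$, and $\tau_2$ reverses $w\partial_w$. Thus $X$ has no non-zero holomorphic vector field. By (\ref{crit}) and Theorem \ref{glue} with $k=2$, its resolution $N$ carries a scalar-flat K\"ahler metric. This surface is projective, and is fibred over $\Sigma$ with general fibre $F\cong\CP_1$.

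A holomorphic vector field on $N$, or on a blow-up of $N$, descends to $X$ by Hartogs' theorem, and so vanishes. None of these surfaces is Ricci-flat, since $c_1\cdot F=2$. By (\ref{crit}), any scalar-flat K\"ahler metric on one of them is unobstructed. Theorem \ref{glue} with $k=1$ now completes the proof, by induction on the number of points blown up.
\end{proof}

\begin{thm}\label{ruled}
Every ruled surface $M$ has a blow-up $\tilde M$ such that $\tilde M$ and all its blow-ups carry unobstructed scalar-flat K\"ahler metrics.
\end{thm}

\begin{proof}
Take a common blow-up of $M$ and a surface $N$ from Proposition \ref{seed} which is birational to $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $c_1^\R(M)=0$. Then $M$ has a Ricci-flat K\"ahler metric by Yau's theorem \cite{Y2}. On any blow-up of $M$, the class $-c_1^\R$ is represented by a non-zero effective exceptional divisor, so every K\"ahler metric has negative total scalar curvature. Thus the first alternative holds and the second fails.

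Suppose that $c_1^\R(M)\ne0$. Then the first alternative fails. By (\ref{yau}), $M$ and its blow-ups are ruled, so the second holds by Theorem \ref{ruled}. That theorem also gives the last clause for the surfaces $\tilde M$ which it provides. Any other scalar-flat K\"ahler blow-up $\tilde M$ is non-minimal, as are its blow-ups, so the clause follows for it by induction from Theorems \ref{glue} and \ref{vanish}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By (\ref{yau}), every blow-up of $M$ is ruled. In view of Theorem \ref{ruled}, it suffices to deform an unobstructed scalar-flat K\"ahler metric $\omega$ on a smooth surface. Define $D$ and $A$ as in \S\ref{setup}, with $P$ empty. The map $\phi\mapsto s(\omega+D\phi)$ from $C^{4,1/2}$ to $C^{0,1/2}$ has the invertible derivative $-A$ at $0$. By the inverse function theorem, its image contains all small positive constants. The resulting metrics are smooth by elliptic regularity.
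\end{proof}

\section{Appendix: The Vanishing Theorem}\label{app}

We now prove Theorem \ref{vanish}. The obstruction will be represented by a harmonic form $\sigma$. Its vanishing restricts the negative curves on the surface so severely that no singular fibre can exist.

\begin{proof}[Proof of Theorem \ref{vanish}]
Let $(N,\omega)$ be non-minimal, compact and scalar-flat. Suppose that $f\not\equiv0$ satisfies $(f,s'(\beta))=0$ for every closed real $(1,1)$-form $\beta$. Then $\xi=\xi_f$ is holomorphic. Put $u=\Delta f=\partial_j\xi^j+\xi(\log\det g)$, so that
\begin{equation}\label{contr}
\iota_\xi\omega=i\db f,\qquad \iota_\xi\rho=-i\db u,\qquad \iota_\xi(\ddb f)=i\db|\xi|^2 .
\end{equation}
Contracting $\rho\wedge\omega=0$ with $\xi$ gives $\db(f\rho-u\omega)=0$. Hence the real form
$$\sigma=f\rho-u\omega+2\,\ddb f$$
is closed. It is also trace-free, and so anti-self-dual. By (\ref{var}) and Stokes' theorem,
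$$0=(f,s'(\sigma))=\int f\rho\wedge\sigma=\int\sigma\wedge\sigma=-\|\sigma\|^2 .$$
Thus $\sigma=0$. Since $N$ contains a $(-1)$-curve, $c_1^\R\neq0$ and $\rho\not\equiv0$, so $f$ is not constant. By (\ref{contr}), the equation $\iota_\xi\sigma=0$ says that $2|\xi|^2-fu$ is constant. Its integral is $3\|\xi\|^2>0$, so after rescaling $f$ we may assume that
\begin{equation}\label{first}
2|\xi|^2-fu=1 .
\end{equation}
In particular, at a zero of $\xi$ the linearization of $\xi$ has trace $u=-1/f$.

Let $\Gamma$ be a smooth rational curve with $\Gamma^2<0$. Its normal bundle has no non-zero holomorphic sections, so $\xi$ is tangent to it. If $f_-$ and $f_+$ are the minimum and maximum of $f$ on $\Gamma$, we claim that
\begin{equation}\label{curve}
2\pi(2+\Gamma^2)\,f_-f_+=-\int_\Gamma\omega<0 .
\end{equation}
Note that $\int_\Gamma\rho=2\pi(2+\Gamma^2)$ by adjunction. If $\xi$ vanishes along $\Gamma$, then $f$ and $u=-1/f$ are constant there, and (\ref{curve}) follows from $\int_\Gamma\sigma=0$. Otherwise $\xi|_\Gamma$ has exactly two zeros, namely the points $p_\pm$ where $f=f_\pm$. In a coordinate $w$ with $p_-=0$ and $p_+=\infty$, we then have $\xi=\kappa w\partial_w$, where $\kappa=(f_{w\bar w}/g_{w\bar w})(p_-)>0$. By (\ref{contr}) and Stokes' theorem,
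\begin{equation}\label{loc}
\int_\Gamma\omega=\frac{2\pi}{\kappa}(f_+-f_-),\qquad
\int_\Gamma\rho=\frac{2\pi}{\kappa}\bigl(u(p_-)-u(p_+)\bigr).
\end{equation}
Substituting $u(p_\pm)=-1/f_\pm$ proves (\ref{curve}).

It follows that $N$ contains no $(-2)$-curve, and that $f_-<0<f_+$ on every $(-1)$-curve $E$. For such a curve, (\ref{loc}) gives $\kappa=u(p_-)-u(p_+)$. The eigenvalues of the linearization of $\xi$ are therefore
$$\kappa\ \text{ and }\ -1/f_+<0\quad\text{at }p_-,\qquad\quad
-\kappa\ \text{ and }\ -1/f_->0\quad\text{at }p_+ .$$
Suppose that another negative smooth rational curve $\Gamma$ meets $E$ transversally at $p$. Then $\xi(p)=0$, so $p$ is one of the points $p_\pm$ of $E$, and $T_p\Gamma$ is the second eigenline. If $p=p_+$, its eigenvalue is positive, so $f|_\Gamma$ has its minimum at $p$, where $f>0$. If $p=p_-$, then likewise $f|_\Gamma$ has its maximum at $p$, where $f<0$. In both cases $f$ has no zero on $\Gamma$, and $p$ is the unique point of $\Gamma$ at which $|f|$ is smallest.

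By (\ref{yau}), $N$ is ruled. Since $4\pi^2c_1^2=-\|\rho\|^2<0$, it is neither $\CP_2$ nor the first Hirzebruch surface, which is the only non-minimal $\CP_1$-bundle. So $N$ is a blow-up of a $\CP_1$-bundle. It thus has a singular fibre $F=\sum m_\Gamma\Gamma$, whose components are negative smooth rational curves meeting transversally. By what we have shown, the $(-1)$-components are disjoint. Every other component has $\Gamma^2\le-3$ and meets their union in at most one point. For each $(-1)$-component $E$, the equation $F\cdot E=0$ says that $m_E$ is the sum of the multiplicities of its neighbours. Therefore
$$2=c_1\cdot F=\sum_\Gamma m_\Gamma(2+\Gamma^2)\le\sum_{\Gamma^2=-1}m_\Gamma-\sum_{\Gamma^2\le-3}m_\Gamma\le0,$$
a contradiction.
\end{proof}

\begin{remark}
The pairing of $f\rho$ with harmonic forms is the derivative of the Futaki invariant, as computed in \cite{LS}. The equation $\sigma=0$ is the familiar condition for $f^{-2}g$ to be Einstein where $f\ne0$ (compare \cite{DM}), and (\ref{first}) expresses the constancy of the scalar curvature of that metric.
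\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} C. Arezzo and F. Pacard, \emph{Blowing up and desingularizing constant scalar curvature K\"ahler manifolds}, Acta Math. 196 (2006), 179--228.

\bibitem{BPV} W. Barth, C. Peters and A. Van de Ven, \emph{Compact Complex Surfaces}, Springer, 1984.

\bibitem{BJT} S. Boucksom, M. Jonsson and A. Trusiani, \emph{Weighted extremal K\"ahler metrics on resolutions of singularities}, arXiv:2412.06096.

\bibitem{Ch} B.-Y. Chen, \emph{An $L^2$ Hartogs-type extension theorem for unbounded domains}, arXiv:2205.07458.

\bibitem{DM} A. Derdzinski and G. Maschler, \emph{Local classification of conformally-Einstein K\"ahler metrics in higher dimensions}, arXiv:math/0204013.

\bibitem{D} S. K. Donaldson, \emph{Calabi--Yau metrics on Kummer surfaces as a model glueing problem}, arXiv:1007.4218.

\bibitem{KLP} J. Kim, C. LeBrun and M. Pontecorvo, \emph{Scalar-flat K\"ahler surfaces of all genera}, J. Reine Angew. Math. 486 (1997), 69--95; arXiv:dg-ga/9409002.

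\bibitem{KP} J. Kim and M. Pontecorvo, \emph{A new method of constructing scalar-flat K\"ahler surfaces}, J. Differential Geom. 41 (1995), 449--477.

\bibitem{L1} C. LeBrun, \emph{Counter-examples to the generalized positive action conjecture}, Comm. Math. Phys. 118 (1988), 591--596.

\bibitem{L2} C. LeBrun, \emph{Scalar-flat K\"ahler metrics on blown-up ruled surfaces}, J. Reine Angew. Math. 420 (1991), 161--177.

\bibitem{LSim} C. LeBrun and S. R. Simanca, \emph{Extremal K\"ahler metrics and complex deformation theory}, Geom. Funct. Anal. 4 (1994), 298--336.

\bibitem{LS} C. LeBrun and M. Singer, \emph{Existence and deformation theory for scalar-flat K\"ahler metrics on compact complex surfaces}, Invent. Math. 112 (1993), 273--313.

\bibitem{RS} Y. Rollin and M. Singer, \emph{Non-minimal scalar-flat K\"ahler surfaces and parabolic stability}, Invent. Math. 162 (2005), 235--270.

\bibitem{Sz1} G. Sz\'ekelyhidi, \emph{On blowing up extremal K\"ahler manifolds}, Duke Math. J. 161 (2012), 1411--1453.

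\bibitem{Sz2} G. Sz\'ekelyhidi, \emph{An Introduction to Extremal K\"ahler Metrics}, Grad. Stud. Math. 152, Amer. Math. Soc., 2014.

\bibitem{Y1} S.-T. Yau, \emph{On the curvature of compact Hermitian manifolds}, Invent. Math. 25 (1974), 213--239.

\bibitem{Y2} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
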